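# Active Learning of Spin Network Models at Any Coupling Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong couplings make the inverse Ising problem exponentially hard for a passive observer. Jiang, Sivak and Thomson showed in examples that applied fields can remove this difficulty, and left general bounds open. We prove that for every network of $p$ spins, an explicit random perturbation brings their objective, the trace of the inverse Fisher information, within an absolute constant factor of its value for noninteracting spins. The constant does not depend on the size, topology or coupling strength of the network. A second design makes every eigenvalue of the Fisher information at least of order $1/\log^2p$, and in some networks no design exceeds order $1/\log p$. For unknown couplings bounded by $B$, a polynomial-time procedure reaches root-mean-square error $\epsilon$ with $O(\epsilon^{-2}+p^2\log B+p^6)$ samples. The first term is optimal, and for large $B$ the second is optimal up to a factor $\log p$.

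**Significance.** A strongly coupled network visits few states, so observing it reveals little about its interactions. We show that fields on individual nodes always restore, up to a constant factor, the precision available in a network with no interactions. The perturbation clamps a random set of nodes and cancels their influence on the rest. It works even when the remaining nodes stay locked together.

---

Inferring the interactions of a network from its equilibrium states requires fluctuations, and strong interactions suppress them. For spin networks, the number of passive samples needed in the worst case grows exponentially with the coupling strength [2]. Efficient algorithms share this dependence [3, 4]. Guarantees beyond bounded strength cover special ensembles, such as the Sherrington–Kirkpatrick model [5, 6], and exponential lower bounds hold for individual low-temperature instances [7].

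An experimenter can try to do better by intervening. Choosing which spins to observe does not remove the known lower bounds [8]. Tuning the temperature helps when it can be controlled [9], and strong local fields have been used to learn quantum Hamiltonians from their dynamics [10].

The closest work is that of Jiang, Sivak and Thomson [1], who choose local fields to minimize the trace of the inverse Fisher information. They solve the two-spin network, find nearly constant scaling for a uniform chain of known structure, and report large numerical gains on networks of up to 16 spins. We know of no subsequent bound for general networks in this setting.

Exponential dependence on the couplings can be avoided by clamping all spins but one. However, each sample then probes only $p-1$ couplings, and the objective exceeds its lower bound by a factor of order $p$. To remove that factor, many spins must be free at once. Their mutual couplings may then freeze them into a configuration that the experimenter does not control.

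In this paper, we show that this freezing costs only a constant factor. We also determine the best attainable smallest eigenvalue up to one logarithm, and give a learning procedure together with lower bounds. Complete proofs are in the Supporting Information (SI).

## Theoretical Framework

### Inference with perturbation

A network of $p\ge2$ spins $s_i=\pm1$ in a field $h$ has the distribution

$$P(s\mid J,h)\propto\exp\Big(\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i\Big).$$

We regard $J$ as a vector of $D=\binom p2$ couplings, with $J_{ji}=J_{ij}$ and $J_{ii}=0$. Its width is $w=\max_i\sum_j|J_{ij}|$. As in [1], the experimenter sets $h$ and receives an independent equilibrium sample. Throughout, $C$ and $c$ denote positive absolute constants.

The Fisher information $\mathcal I(J,h)$ is the covariance matrix of the $D$ products $s_is_j$. A *design* is a probability distribution over fields, and its information per sample is $\mathcal I=\mathbb E_h\,\mathcal I(J,h)$. The diagonal entries of $\mathcal I$ are at most 1, so every design satisfies [1]

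$$\operatorname{Tr}\mathcal I^{-1}\ge D^2/\operatorname{Tr}\mathcal I\ge D. \tag{1}$$

Equality holds at $J=0$, $h=0$.

### Clamp-and-cancel perturbations

Choose a set $S$ of free spins and a sign $\sigma_j$ for each $j\notin S$. Apply the field

$$h_j=\big(w+\tfrac12\log 4p\big)\sigma_j\quad(j\notin S),\qquad h_i=-\sum_{j\notin S}J_{ij}\sigma_j\quad(i\in S). \tag{2}$$

The first part clamps the spins outside $S$, and the second cancels their effect on $S$. When the clamps hold, the free spins $x=(s_i)_{i\in S}$ follow the zero-field distribution $\mu_S$ of the subnetwork on $S$.

This distribution does not depend on $\sigma$, and it is invariant under $x\to-x$. The collective flip of $S$ therefore costs no energy, however strong the couplings are. It reverses the vector $X\in\mathbb R^D$ defined by

$$X_{ij}=\begin{cases}s_is_j&\text{if exactly one of }i,j\text{ is in }S,\\0&\text{otherwise.}\end{cases}$$

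This one degree of freedom gives (SI, Text 1A)

$$\mathcal I(J,h)\succeq\tfrac34\,\mathbb E_{x\sim\mu_S}XX^T. \tag{3}$$

### Example: a frozen ferromagnet

Let all couplings equal $\beta\to\infty$. The free spins are then all up or all down. Extend $x$ by zeros outside $S$, and let each spin be free independently with probability $\delta$. Then

$$\mathbb E\,xx^T=\delta(1-\delta)\,\mathrm{Id}+\delta^2\mathbf 1\mathbf 1^T.$$

Each perturbation produces a single rigid cluster, but random membership in that cluster excites every direction. Our key lemma shows that this remains true outside a small subspace, whatever configuration each cluster freezes into.

## Results

### Optimal Fisher information for every network

Define the *multiscale design* as follows. Draw $U$ uniformly from $[0,1]$. Free each spin independently with probability $U^2/2$, give the others independent uniform signs, and apply Eq. 2.

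**Theorem 1.** *For every $p\ge2$ and every $J$, the multiscale design satisfies*

$$D\le\operatorname{Tr}\mathcal I^{-1}\le10^5D.$$

Thus this design solves the optimization problem of [1] within a constant factor for all networks. Its fields are explicit, and choosing them requires no partition function. We have not optimized the constant.

The proof (SI, Text 1) has two parts. First, freeing spins at rate $\delta$ supplies fluctuations of order $\delta$ in all but $O(\delta p)$ directions. This follows from the random-submatrix method of Bourgain and Tzafriri [11], in the form used by Rudelson and Vershynin [12]. Second, a coupling can be measured by freeing either endpoint. A direction in coupling space is therefore poorly measured only when it is poor at both ends. Such directions are rare enough that their total contribution is $O(D)$.

### The smallest eigenvalue

The trace controls the average error. The error in the worst direction is controlled by $\lambda_{\min}(\mathcal I)$, which can be made almost constant by correlating the clamped signs.

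**Theorem 2.** *(a) For every $J$, some design of clamp-and-cancel fields satisfies*

$$\lambda_{\min}(\mathcal I)\ge10^{-4}\,\lceil\log_2 56p\rceil^{-2}.$$

*(b) For $p\ge4$ and $J_{ij}=-2\,(p+1-\max(i,j))$, every design satisfies $\lambda_{\min}(\mathcal I)\le C/\log p$.*

The network in (b) is a one-dimensional Coulomb chain, whose partial magnetizations have bounded fluctuations in every field. Partial sums play a similar role in discrepancy theory [13]. Part (b) shows that Theorem 1 cannot be strengthened to $\mathcal I\succeq c\,\mathrm{Id}$. The proof is in SI, Text 2.

### Online inference of unknown networks

Eq. 2 uses the unknown couplings, so an actual experiment must learn its own perturbations. Let $N^*(p,B,\epsilon)$ be the least number of samples with which an adaptive procedure can guarantee

$$\frac1D\sum_{i<j}(\hat J_{ij}-J_{ij})^2\le\epsilon^2$$

with probability at least $2/3$, for every $J$ with $|J_{ij}|\le B$.

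**Theorem 3.** *Let $B\ge1$ and $0<\epsilon\le1/4$.*

*(a) A polynomial-time procedure achieves*

$$N^*\le C\Big[p^2\log(pB)+\min\{p\,\epsilon^{-2},\ \epsilon^{-2}+p^6\}\Big].$$

*(b) Always $N^*\ge c\,\epsilon^{-2}$. If $B\ge3p^3$, then*

$$N^*\ge c\Big[\epsilon^{-2}+\frac{p^2\log B}{\log p}\Big].$$

In particular, $N^*=\Theta(\epsilon^{-2})$ once $\epsilon^{-2}\ge p^6+p^2\log B$, with constants independent of $p$ and $B$. For $B\ge3p^3$, the bounds match within a factor $O(\log p)$ whenever $\epsilon\ge p^{-1/2}$ or $\epsilon\le p^{-3}$.

The procedure has two stages (SI, Text 3). It first calibrates the couplings one spin at a time by noisy binary search [14, 15]. It then runs the multiscale design and fits a logistic regression to the orientation of each free cluster. This is a conditional likelihood in the spirit of Besag's pseudo-likelihood [16], with a collective flip in place of a single-spin flip. The couplings inside the cluster cancel from it.

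### Necessary experimental resources

Our designs use strong fields, depend on $J$, and contain many different perturbations. Each feature is needed (SI, Text 4).

**Proposition 4.** *(a) If two spins are coupled to each other with strength $w$ and to nothing else, every design with $|h_i|\le h_{\max}$ has $\operatorname{Tr}\mathcal I^{-1}\ge\frac14e^{2(w-h_{\max})}$.*

*(b) For every design fixed in advance, some $J$ with $|J_{ij}|\le B$ has $\operatorname{Tr}\mathcal I^{-1}\ge BD$.*

*(c) If all couplings equal $\beta>0$, every design with fewer than $(p-1)/2$ distinct fields has $\lambda_{\min}(\mathcal I)\le4D\,2^pe^{-2\beta}$.*

By (c), the success of a few perturbations on the examples of [1] does not extend to all networks.

## Discussion

With full control of local fields, the Cramér–Rao error of every spin network can be brought within a constant factor of that of free spins. Coupling strength enters the sample complexity only through an additive logarithmic cost of calibration. This establishes for all networks the near-constant scaling that Jiang, Sivak and Thomson observed in examples.

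Some gaps remain. The bounds in Theorem 2 differ by a factor $\log p$. The $p^6$ term in Theorem 3 comes from a simple treatment of imperfect cancellation, and we have no matching lower bound for it. Our procedure also makes no use of sparsity, so passive methods [3, 4] can need fewer samples for weakly coupled networks at moderate accuracy. Finally, we assume exact equilibrium samples, and equilibration may be slow in a strongly coupled system.

## Supporting Information Text

### 1. Fisher information of clamp-and-cancel perturbations

**A. Reduction to a collective flip.** Given all other spins, a clamped spin differs from $\sigma_j$ with probability at most $e^{-2(|h_j|-w)}=1/(4p)$. So all clamps hold with probability at least $3/4$.

On this event $x\sim\mu_S$. For $a\in\mathbb R^D$, the sum $\sum_{i<j}a_{ij}s_is_j$ is then an even function of $x$ plus the odd function $\langle a,X\rangle$. By symmetry of $\mu_S$, the odd part has mean zero and is uncorrelated with the even part. The law of total variance gives Eq. 3.

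**B. Random free sets.** A *$\delta$-subset* contains each index independently with probability $\delta$. For an $n\times n$ matrix $W\succeq0$, put $\nu(W)=\max_{\sigma\in\{\pm1\}^n}\sigma^TW\sigma$.

**Lemma.** *If $S$ is a $\delta$-subset of $\{1,\dots,n\}$, then*

$$\mathbb E\min_{x\in\{\pm1\}^S}x^TW_{SS}\,x\ \ge\ \frac\delta2\operatorname{Tr}W-14\,\delta^2\nu(W).$$

*Proof.* We adapt the argument of [12, Theorem 1.5]. Write $\|A\|_*=\max y^TAz$, where $y$ and $z$ range over sign vectors.

We first sample the rows of an arbitrary matrix $A$. Let $b_i$ be the indicators of $S$, and let $b_i'$ be independent copies. Since $\|A_{S,\cdot}\|_*=\max_z\sum_ib_i|(Az)_i|$, Jensen's inequality gives

$$\mathbb E\|A_{S,\cdot}\|_*\le\delta\|A\|_*+\mathbb E\max_z\sum_i(b_i-b_i')\,|(Az)_i|.$$

The contraction principle [17, Eq. 4.20] states that $\mathbb E\sup_t\sum_i\varepsilon_i|t_i|\le\mathbb E\sup_t\sum_i\varepsilon_it_i$ for independent uniform signs $\varepsilon_i$ and any bounded set of vectors $t$. The variables $b_i-b_i'$ are symmetric, so we may remove the absolute values. Maximizing over $z$ then gives $\sum_j\mathbb E|\sum_i(b_i-b_i')A_{ij}|$. As $\mathbb E(b_i-b_i')^2\le2\delta$,

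$$\mathbb E\|A_{S,\cdot}\|_*\le\delta\|A\|_*+\sqrt{2\delta}\sum_j\|A_{\cdot j}\|. \tag{S1}$$

Now let $T$ be an independent $\frac12$-subset. For every $x$,

$$\sum_{i\ne j\in S}W_{ij}x_ix_j=4\,\mathbb E_T\sum_{i\in S\cap T}\ \sum_{j\in S\setminus T}W_{ij}x_ix_j\ \ge\ -4\,\mathbb E_T\|W_{S\cap T,\,S\setminus T}\|_*.$$

Given $T$, the sets $S\cap T$ and $S\setminus T$ are independent. Apply Eq. S1 to the rows and then to the columns of $A=W_{T,T^c}$:

$$\mathbb E_S\|W_{S\cap T,\,S\setminus T}\|_*\le\delta^2\|A\|_*+\sqrt2\,\delta^{3/2}\Big(\sum_i\|A_{i\cdot}\|+\sum_j\|A_{\cdot j}\|\Big).$$

If $y$ and $z$ are sign vectors supported on $T$ and $T^c$, then $4y^TWz\le(y+z)^TW(y+z)$. Hence $\|A\|_*\le\nu(W)/4$.

Each off-diagonal entry of $W$ crosses the partition with probability $\frac12$. So the bracket has mean at most $\rho/\sqrt2$, where $\rho=\sum_i\|W_{i\cdot}\|$. The diagonal of $W$ contributes $\delta\operatorname{Tr}W$ on average, and therefore

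$$\mathbb E\min_xx^TW_{SS}x\ge\delta\operatorname{Tr}W-\delta^2\nu(W)-4\delta^{3/2}\rho.$$

For a standard Gaussian vector $\zeta$, the Cauchy–Schwarz inequality gives

$$\sqrt{2/\pi}\,\rho=\mathbb E\max_\sigma\sigma^TW\zeta\le\sqrt{\nu(W)\operatorname{Tr}W}.$$

Thus $4\delta^{3/2}\rho\le\frac\delta2\operatorname{Tr}W+4\pi\delta^2\nu(W)$. Since $1+4\pi<14$, the lemma follows. ∎

For a set $R$ of spins, define $\Sigma_{R,\delta}=\mathbb E\,xx^T$. Here $S$ is a $\delta$-subset of $R$, and $x\sim\mu_S$ is extended by zeros to $R$. By the lemma, for all $W\succeq0$,

$$\operatorname{Tr}(W\Sigma_{R,\delta})\ge\frac\delta2\operatorname{Tr}W-14\delta^2\nu(W). \tag{S2}$$

**C. Proof of Theorem 1.** Let $H=\mathbb E\,XX^T$ under the multiscale design, with $x\sim\mu_S$. By Eq. 3, $\mathcal I\succeq\frac34H$.

The design can be generated in two steps. Assign each spin to $L$ or $R$ by a fair coin, and then let $S$ be a $U^2$-subset of $R$. Put $\Sigma_R=\int_0^1\Sigma_{R,u^2}\,du$.

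*Spectrum of $\Sigma_R$.* Let $n=|R|$, and let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\Sigma_R$. Let $W$ project onto the first $k$ eigenvectors, so that $\operatorname{Tr}W=k$ and $\nu(W)\le n$. Integrate Eq. S2 up to $u_0=\sqrt{k/(28n)}$, and discard the nonnegative remainder:

$$k\lambda_k\ge\operatorname{Tr}(W\Sigma_R)\ge\int_0^{u_0}\Big(\frac{ku^2}2-14nu^4\Big)du=\frac{ku_0^3}{15}.$$

Since $15\cdot28^{3/2}<2223$ and $\sum_{k\le n}(n/k)^{3/4}\le4n$,

$$\lambda_k\ge\frac{(k/n)^{3/2}}{2223},\qquad\operatorname{Tr}\Sigma_R^{-1/2}\le4\sqrt{2223}\,|R|. \tag{S3}$$

*One partition.* For $a\in\mathbb R^D$, let $A=(a_{ji})_{j\in L,\,i\in R}$. Given $S$, the clamped signs are uniform and independent of $x$. Hence

$$\mathbb E_\sigma\langle a,X\rangle^2=\sum_{j\notin S}\Big(\sum_{i\in S}a_{ij}x_i\Big)^2\ge\|Ax\|^2.$$

Average this inequality, and use the fact that $(L,R)$ and $(R,L)$ have the same law:

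$$a^THa\ge\mathbb E_{L,R}\ \tfrac12\big[\operatorname{Tr}(A\Sigma_RA^T)+\operatorname{Tr}(A^T\Sigma_LA)\big].$$

Equivalently, $H\succeq\mathbb E\,\Pi^TH_{LR}\Pi$. Here $\Pi$ restricts a vector to the pairs that cross the partition, and

$$H_{LR}=\tfrac12(\Sigma_L\otimes\mathrm{Id}+\mathrm{Id}\otimes\Sigma_R).$$

Partitions with an empty side contribute zero. Each eigenvalue of $H_{LR}$ is the arithmetic mean of an eigenvalue of $\Sigma_L$ and one of $\Sigma_R$, so it is at least their geometric mean. By Eq. S3,

$$\operatorname{Tr}H_{LR}^{-1}\le\operatorname{Tr}\Sigma_L^{-1/2}\,\operatorname{Tr}\Sigma_R^{-1/2}\le35568\,|L||R|,\qquad H_{LR}\succeq\frac{p^{-3/2}}{2223}\,\mathrm{Id}.$$

*Combining partitions.* We have $\mathbb E\,\Pi^T\Pi=\frac12\mathrm{Id}$, so $H$ is invertible. For any $v$ and $a$, Cauchy–Schwarz gives

$$\langle v,a\rangle=2\,\mathbb E\langle\Pi v,\Pi a\rangle\le2\big(\mathbb E\,v^T\Pi^TH_{LR}^{-1}\Pi v\big)^{1/2}(a^THa)^{1/2}.$$

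Taking $a=H^{-1}v$ shows that $H^{-1}\preceq4\,\mathbb E\,\Pi^TH_{LR}^{-1}\Pi$. Since $\mathbb E|L||R|=D/2$, we obtain

$$\operatorname{Tr}H^{-1}\le71136\,D,\qquad\lambda_{\min}(H)\ge p^{-3/2}/4446. \tag{S4}$$

Finally $\frac43\cdot71136<10^5$. The lower bound is Eq. 1. ∎

### 2. The smallest eigenvalue

**A. Proof of Theorem 2(a).** Put $m=\lceil\log_256p\rceil$ and $\delta_\ell=2^{-\ell}$ for $0\le\ell\le m$. Fix a set $R$ of spins.

Apply the minimax theorem to Eq. S2, with $W$ ranging over positive semidefinite matrices of trace one. For each $\ell$, this gives a distribution $\pi^R_\ell$ on $\{\pm1\}^R$ whose second-moment matrix $M^R_\ell$ satisfies

$$\frac2{\delta_\ell}\Sigma_{R,\delta_\ell}+28\,\delta_\ell M^R_\ell\succeq\mathrm{Id}. \tag{S5}$$

For $\ell=0$ we take the uniform distribution, which satisfies Eq. S5.

Omitting the superscript $R$, define $K_\ell=4\Sigma_{R,\delta_\ell}/\delta_\ell$ and $Q_\ell=28\delta_\ell M_\ell$. Then $K_\ell+Q_\ell\succeq\mathrm{Id}$ and $Q_0\succeq\mathrm{Id}$. Also $Q_m\preceq28\delta_mp\,\mathrm{Id}\preceq\frac12\mathrm{Id}$, so Eq. S5 gives $K_m\succeq\mathrm{Id}$.

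Set $G_0=\mathrm{Id}$, $G_m=0$, and $G_\ell=(K_\ell+Q_\ell)^{-1}Q_\ell$ for $0<\ell<m$. Let $F_\ell=\mathrm{Id}-G_\ell$. For every $\ell$,

$$G_\ell^TG_\ell\preceq Q_\ell,\qquad F_\ell^TF_\ell\preceq K_\ell. \tag{S6}$$

The endpoint cases are immediate. In between, $Q(K+Q)^{-2}Q\preceq Q(K+Q)^{-1}Q\preceq Q$, and the same holds with $K$ and $Q$ exchanged.

Fix a partition $(L,R)$, and let $A$ be as in Text 1C. Telescoping $G^L_\ell A(G^R_\ell)^T$ from $\ell=0$ to $m$ gives

$$A=\sum_{\ell=0}^{m-1}\Big[(F^L_{\ell+1}-F^L_\ell)A(G^R_\ell)^T+G^L_{\ell+1}A(F^R_{\ell+1}-F^R_\ell)^T\Big].$$

This is a sum of $4m$ terms. Each has the form $\pm G^L_\ell A(F^R_{\ell'})^T$ with $|\ell-\ell'|\le1$, or the corresponding form with the two sides exchanged. By Eq. S6,

$$\|G^L_\ell A(F^R_{\ell'})^T\|_F^2\le\operatorname{Tr}(A^TQ^L_\ell AK^R_{\ell'})\le224\operatorname{Tr}(A^TM^L_\ell A\,\Sigma_{R,\delta_{\ell'}}).$$

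To this term we associate an experiment. Free a $\delta_{\ell'}$-subset of $R$, clamp $L$ to independently drawn signs with law $\pi^L_\ell$, and clamp the rest of $R$ to independent uniform signs. The uniform signs add a term of conditional mean zero to $\langle a,X\rangle$. Hence this experiment has

$$\mathbb E\langle a,X\rangle^2\ge\operatorname{Tr}(A^TM^L_\ell A\,\Sigma_{R,\delta_{\ell'}}).$$

Our design draws a uniform partition and then one of its $4m$ experiments uniformly. By Cauchy–Schwarz over the $4m$ terms,

$$\mathbb E\langle a,X\rangle^2\ge\frac{\mathbb E\|A\|_F^2}{224\,(4m)^2}=\frac{\|a\|^2}{7168\,m^2}.$$

Eq. 3 completes the proof. ∎

**B. Proof of Theorem 2(b).** Let $P_t=s_1+\dots+s_t$. Up to a constant, the weight of a configuration is $\exp(-\sum_tP_t^2+h\cdot s)$.

Let $k_t=(P_t+t)/2$. Summing over the spins on each side of $t$ gives

$$\Pr(k_t=k)\propto e^{-(2k-t)^2}f(k).$$

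The sequence $f$ is built from convolutions with positive two-term sequences, multiplications by Gaussian sequences, and one pointwise product. These operations preserve log-concavity, so $f$ is log-concave.

Successive ratios of these probabilities therefore decrease by a factor of at least $e^8$. The probability at distance $j$ from a mode is at most $e^{-4j(j-1)}$. Thus $P_t$ has fourth central moment at most $C$, for every $t$ and every $h$.

Let $d=\lfloor\log_2p\rfloor$. For $1\le\ell\le d-1$, divide the first $2^d$ spins into $2^\ell$ equal intervals. For each interval $V$, let $\psi_V$ be the Haar vector equal to $|V|^{-1/2}$ on its left half and $-|V|^{-1/2}$ on its right half. These vectors are orthonormal.

Put $y_V=\psi_V\cdot s$, with mean $\bar y_V$. Since $y_V$ involves three partial sums, $\mathbb E(y_V-\bar y_V)^4\le C/|V|^2$.

Group the intervals of each level into adjacent pairs $V,V'$. The product $y_Vy_{V'}$ equals $\sum_{i<j}a_{ij}s_is_j$ for a unit vector $a$ that does not depend on $h$. Expanding around the means,

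$$a^T\mathcal I(J,h)\,a\le\mathbb E(y_Vy_{V'}-\bar y_V\bar y_{V'})^2\le C\Big(\frac{\bar y_V^2+\bar y_{V'}^2}{|V|}+\frac1{|V|^2}\Big).$$

The average over the $2^{\ell-1}$ pairs of level $\ell$ is at most $C(2^{-d}\sum_V\bar y_V^2+4^{\ell-d})$. By Bessel's inequality, the sum of $\bar y_V^2$ over all levels is at most $2^d$.

Averaging over the $d-1$ levels therefore gives at most $C/(d-1)$, for every $h$. Averaging over any design preserves this bound, so one of these unit vectors has $a^T\mathcal Ia\le C/(d-1)$. ∎

### 3. Learning an unknown network

We prove Theorem 3(a). For a total budget of $N$ samples, clamp with amplitude $pB+\frac12\log(100pN)$. As in Text 1A, each sample has a failed clamp with probability at most $1/(100N)$. The run can thus be coupled to one with perfect clamps, except with probability $0.01$. We analyze the latter run.

**A. Calibration.** Take a Hadamard matrix of order $q$, with $p\le q<2p$, and keep $p$ of its columns. Its rows $\sigma^{(1)},\dots,\sigma^{(q)}$ satisfy $\sum_k\sigma^{(k)}\sigma^{(k)T}=q\,\mathrm{Id}$.

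For each $i$ and $k$, clamp all spins except $i$ to $\sigma^{(k)}$. With field $h_i=t$, spin $i$ has mean $\tanh(g_{ik}+t)$, where $g_{ik}=\sum_jJ_{ij}\sigma^{(k)}_j$.

We use the following case of [15, Theorem 1.1]. Given $n$ coins with nondecreasing success probabilities that cross $1/2$, $O(\log(n/\eta))$ flips suffice to find two adjacent coins whose interval of probabilities meets $(0.3,0.7)$, with probability at least $1-\eta$.

Apply this to the integer fields $|t|\le pB+2$, with $\eta=1/(200p^2)$. With probability at least $0.99$, all $pq$ searches return a field satisfying $|g_{ik}+t|\le2$. Each search uses $O(\log pB)$ samples.

At each returned field take $n_1$ further samples. Clip their mean to $[-\tanh2,\tanh2]$, apply $\operatorname{artanh}$, and subtract $t$. Given successful searches, the resulting estimate has $\mathbb E(\hat g_{ik}-g_{ik})^2\le\cosh^4(2)/n_1$.

Estimate row $i$ of $J$ by $q^{-1}\sum_k\hat g_{ik}\sigma^{(k)}$. By orthogonality, its squared error is at most $q^{-1}\sum_k(\hat g_{ik}-g_{ik})^2$. Average the two estimates of each coupling to obtain $J^0\in\mathbb R^D$. By Markov's inequality, with probability at least $0.98$,

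$$\|J^0-J\|^2\le Cp/n_1. \tag{S7}$$

The cost is $O(p^2\log pB+p^2n_1)$ samples. Choosing $n_1=\lceil C/(p\epsilon^2)\rceil$ proves the first alternative in Theorem 3(a).

**B. Regression on collective flips.** Now put $r=p^{-3/2}$ and choose $n_1=\lceil Cp^4\rceil$. This costs $O(p^2\log pB+p^6)$ samples and ensures that $\theta^*=J-J^0$ has norm at most $r/2$. Condition on this outcome.

Take $n$ samples from the multiscale design, using $J^0$ for the cancelling fields. The free spins have law proportional to $\mu_S(x)e^{\langle\theta^*,X\rangle}$. Given $S$, $\sigma$ and the unordered pair $\{x,-x\}$, the observed orientation has probability

$$\frac{e^{\langle\theta^*,X\rangle}}{2\cosh\langle\theta^*,X\rangle}.$$

Let $\hat\theta$ maximize the concave function

$$\mathcal L(\theta)=\frac1n\sum_{t=1}^n\big[\langle\theta,X_t\rangle-\log\cosh\langle\theta,X_t\rangle\big]$$

over the ball $\|\theta\|\le r$, and output $\hat J=J^0+\hat\theta$. This convex program can be solved to the required accuracy in polynomial time.

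*Curvature.* Since $\|X\|\le p/2$, we have $|\langle\theta,X\rangle|\le\kappa:=\frac12p^{-1/2}$ throughout the ball. With $\hat H=\frac1n\sum_tX_tX_t^T$, it follows that on the ball

$$(1-\kappa^2)\hat H\preceq-\nabla^2\mathcal L\preceq\hat H. \tag{S8}$$

The law of $x$ is at least $e^{-2\kappa}\mu_S\ge e^{-1}\mu_S$, so $\mathbb E\hat H\succeq H/e$. Also $X^TH^{-1}X\le Cp^{7/2}$ by Eq. S4.

We use the matrix Chernoff bound [18, Theorem 5.1.1]. If independent positive semidefinite $D\times D$ matrices have norm at most $\Lambda$ and expected sum at least $\mu\,\mathrm{Id}$, then their sum is at least $\frac\mu2\mathrm{Id}$, except with probability $De^{-\mu/(8\Lambda)}$. Apply it to $H^{-1/2}X_tX_t^TH^{-1/2}$. For $n\ge Cp^5$, it gives $\hat H\succeq H/6$ with probability at least $0.99$.

*Noise.* Condition on all the sets, clamped signs and unordered pairs. These determine $\hat H$, and we assume $\hat H\succeq H/6$. The orientations remain independent, and $X_t$ has conditional mean $X_t\tanh\langle\theta^*,X_t\rangle$, an expression unchanged by $X_t\to-X_t$.

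Hence $\gamma=\nabla\mathcal L(\theta^*)$ has mean zero and covariance at most $\hat H/n$. Write $\|v\|_M^2=v^TMv$. By Eq. S4 and Markov's inequality, with probability at least $0.98$,

$$\|\hat H^{-1}\gamma\|^2\le CD/n,\qquad\|\gamma\|_{\hat H^{-1}}^2\le CD/n. \tag{S9}$$

For $n\ge Cp^5$, the point $\tilde\theta=\theta^*+\hat H^{-1}\gamma$ therefore lies in the ball.

*Remainder.* Let $\bar H$ be the average of $-\nabla^2\mathcal L$ on the segment from $\theta^*$ to $\tilde\theta$. Then $\nabla\mathcal L(\tilde\theta)=(\hat H-\bar H)\hat H^{-1}\gamma$. By Eq. S8,

$$\|\nabla\mathcal L(\tilde\theta)\|_{\hat H^{-1}}\le\kappa^2\|\gamma\|_{\hat H^{-1}}.$$

Strong concavity and the optimality of $\hat\theta$ give

$$(1-\kappa^2)\|\hat\theta-\tilde\theta\|_{\hat H}^2\le\langle\nabla\mathcal L(\tilde\theta)-\nabla\mathcal L(\hat\theta),\hat\theta-\tilde\theta\rangle\le\langle\nabla\mathcal L(\tilde\theta),\hat\theta-\tilde\theta\rangle.$$

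Thus $\|\hat\theta-\tilde\theta\|_{\hat H}\le2\kappa^2\|\gamma\|_{\hat H^{-1}}$. By Eqs. S4 and S9,

$$\|\hat\theta-\tilde\theta\|^2\le Cp^{3/2}\kappa^4D/n\le CD/n.$$

Together with Eq. S9, this gives $\|\hat J-J\|^2\le CD/n$. Take $n=\lceil C(\epsilon^{-2}+p^5)\rceil$. The failure probabilities sum to less than $1/3$. ∎

### 4. Lower bounds

**A. Dependence on accuracy.** We use Assouad's method. Give the couplings independent uniform values $\pm\alpha$, where $\alpha=4\epsilon\le B$.

The second derivative of the log partition function in one coupling is at most 1. Reversing one coupling therefore gives a relative entropy of at most $2\alpha^2$ per sample, in every field. By the chain rule and Pinsker's inequality, any adaptive procedure with $N$ samples misjudges each sign with probability at least $(1-\alpha\sqrt N)/2$.

A successful estimate has at most $D/16$ wrong signs. Hence $(1-4\epsilon\sqrt N)/2\le\frac13+\frac1{16}$, which gives $N\ge(5/96)^2\epsilon^{-2}$.

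**B. Dependence on coupling strength.** First let all couplings equal $\beta$. If $T$ is the set of up spins, the log weight of the configuration is

$$\Phi(T)=\beta D-2\beta|T|(p-|T|)+h\cdot s.$$

Direct expansion gives

$$\Phi(T\cup T')+\Phi(T\cap T')-\Phi(T)-\Phi(T')=4\beta\,|T\setminus T'|\,|T'\setminus T|.$$

Let $\mathcal C_h$ consist of the sets with $\Phi(T)>\max\Phi-2\beta$. If two of them were incomparable, their union or intersection would exceed the maximum. So $\mathcal C_h$ is a chain, and $|\mathcal C_h|\le p+1$.

Now let $B\ge3p^3$, $\beta=B/2$ and $b=\beta/(2D)$. Draw $J$ uniformly from $[\beta-b,\beta+b]^D$. Each log weight differs from $\Phi$ by at most $\beta/2$. For every such $J$ and every $h$,

$$P(s\notin\mathcal C_h)\le2^pe^{-\beta}\le1/p.$$

Given the field and the past, a sample therefore has entropy at most $\log2+\log(p+1)+\log2$. The mutual information between $J$ and the whole record is at most $N\log(4p+4)$.

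A ball of radius $\epsilon\sqrt D$ has volume at most $(2\pi e\epsilon^2)^{D/2}$. It thus has prior probability at most $b^{-D}$, and $b\ge B/(2p^2)\ge B^{1/3}$. Fano's inequality gives

$$N\log(4p+4)+\log2\ge\tfrac23D\log b\ge\tfrac29D\log B.$$

With part A, which also ensures $N\ge1$, this proves Theorem 3(b). ∎

**C. Proof of Proposition 4.** (a) For the coupled pair,

$$\operatorname{Var}(s_1s_2)\le4P(s_1\ne s_2)\le4e^{-2w}\frac{\cosh(h_1-h_2)}{\cosh(h_1+h_2)}\le4e^{-2(w-h_{\max})}.$$

The trace of $\mathcal I^{-1}$ is at least the reciprocal of any diagonal entry of $\mathcal I$.

(b) The diagonal entry for the pair $ij$ is $\partial\langle s_is_j\rangle/\partial J_{ij}$. Its integral over $J_{ij}$ is at most 2, for every fixed field. The average of $\operatorname{Tr}\mathcal I$ over $J\in[-B,B]^D$ is therefore at most $D/B$. Apply Eq. 1 to a $J$ at or below this average.

(c) Requiring $\sum_{i<j}a_{ij}s_is_j$ to be constant on $\mathcal C_h$ imposes at most $p$ linear conditions on $a$. Fewer than $(p-1)/2$ fields impose fewer than $D$ conditions, so some unit vector $a$ satisfies all of them. The sum has absolute value at most $\sqrt D$, and $P(s\notin\mathcal C_h)\le2^pe^{-2\beta}$. Its variance in each of these fields is therefore at most $4D\,2^pe^{-2\beta}$. ∎
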